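\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\one}{\bm{1}}
\newcommand{\es}{\emptyset}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\I}{\bm{I}}
\newcommand{\M}{\bm{M}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\W}{\bm{W}}
\renewcommand{\L}{\bm{L}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bh}{\bm{h}}
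\newcommand{\be}{\bm{e}}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title{A Short Proof of Strong Consistency of Spectral Clustering\\ on Hierarchical Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lei, Li and Lou that, in a binary tree stochastic block model, the Fiedler vector of the unnormalized Laplacian is entrywise close to its population version and therefore recovers the first split exactly. The proof evaluates the eigenvector equation at four vertices, where the vector is largest and smallest on each side of the split. It uses only Bernstein's inequality and elementary linear algebra. It also gives more than the original statement. The degree variation condition is not needed, as Lei, Li and Lou conjectured, and the connection probabilities within each side can be raised arbitrarily, which answers a question of Bhaskara et al.
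\end{abstract}

\section{Introduction}\label{sec:intro}

Communities in a network are often nested, as research groups are in departments and departments in schools. A natural way to find such a hierarchy is to cut the network in two by the signs of its Fiedler vector \cite{fiedler}, and then to cut each part in the same way. The first cut is the one to understand, because once it is exactly right, each part poses a smaller instance of the same problem.

Balakrishnan et al.\ \cite{balakrishnan} proved that this procedure succeeds on dense networks. For sparse networks with a balanced and homogeneous hierarchy, a variant based on the adjacency matrix was analyzed in \cite{li,lei}. Lei, Li and Lou \cite{LLL} treated unbalanced trees, degrees of order $\log n$, and connection probabilities that live on different scales. Their main theorem is an $\ell_\infty$ perturbation bound for the Fiedler vector under two hypotheses, a density gap condition and a degree variation condition. Its proof passes through a larger eigenspace and rests on the general $\ell_{2\to\infty}$ perturbation theory of \cite{lei}.

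In this paper we prove that theorem directly, from the density gap condition alone. We use a maximum principle. At a vertex where the Fiedler vector is largest within its side of the split, the additional edges due to the lower levels of the hierarchy all enter the eigenvector equation with the same sign. This lets us discard them. It also shows that deleting the vertex barely disturbs the equation at the other vertices, however large its degree may be. Section~\ref{sec:model} describes the model, Section~\ref{sec:theory} states the results and relates them to earlier work, and Section~\ref{sec:proofs} contains the proofs.

\subsection{Notation}
We write $\one$ for the all-ones vector, $\be_i$ for a standard basis vector, $\bx_{-i}$ for $\bx$ without its $i$-th entry, and $\|\M\|$ for the spectral norm. Eigenvalues of a symmetric matrix are listed in increasing order, $\mu_1(\M)\le\mu_2(\M)\le\cdots$, and $\succeq$ is the positive semidefinite order. The Laplacian of a symmetric matrix $\M$ is
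\[
\Lap(\M)=\sum_{i<j}M_{ij}(\be_i-\be_j)(\be_i-\be_j)^\top,
\qquad\text{so that}\qquad
(\Lap(\M)\bx)_i=\sum_{j\ne i}M_{ij}(x_i-x_j).
\]
It is linear in $\M$ and annihilates $\one$. If $\M$ has nonnegative entries, then $\Lap(\M)\succeq0$, and a \emph{Fiedler vector} of $\Lap(\M)$ is a unit eigenvector for $\mu_2$ that is orthogonal to $\one$.

\section{A Hierarchical Stochastic Block Model}\label{sec:model}

\subsection{Model formulation}
Let $\A$ be the adjacency matrix of a random graph on $\{1,\dots,n\}$, $n\ge3$, with independent edges, and put $\bm P=\E[\A]$ and $\L=\Lap(\A)$. Loops do not affect $\L$, so we exclude them.

In the general Binary Tree Stochastic Block Model (BTSBM) \cite{clauset,balakrishnan,LLL}, each node $s$ of a binary tree carries a set $\G_s$ of $n_s\ge1$ vertices and a probability $p_s$. The root $\es$ carries all vertices and has children $0$ and $1$, and the sets of two siblings partition the set of their parent. For $i\ne j$, one has $P_{ij}=p_s$, where $s$ is the deepest node with $i,j\in\G_s$. The model is \emph{weakly assortative} if $p_s$ increases strictly from parent to child. In that case $p_\es<\min\{p_0,p_1\}$ and, for $i\neq j$,
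\begin{equation}\label{eq:model}
P_{ij}=p_\es\quad(i\in\G_0,\ j\in\G_1),
\qquad
P_{ij}\ge p_s\quad(i,j\in\G_s,\ s\in\{0,1\}).
\end{equation}
From now on we assume only \eqref{eq:model}, with $p_\es<\min\{p_0,p_1\}$. We call $\G_0$ and $\G_1$ the two \emph{sides}, and set
\[
\Delta=\min\{n_0(p_0-p_\es),\,n_1(p_1-p_\es)\},\qquad d=n_0p_0+n_1p_1 .
\]

\subsection{Population Laplacian}
Let $\Q$ be the symmetric matrix with zero diagonal that satisfies \eqref{eq:model} with equality, and let $\bu^*$ be the unit vector with entries
\[
u_i^*=\sqrt{n_1/(n_0n)}\quad(i\in\G_0),\qquad u_i^*=-\sqrt{n_0/(n_1n)}\quad(i\in\G_1).
\]
Write $\bar x_s$ for the average of a vector $\bx$ over $\G_s$. If $\bx\perp\one$ and $i\in\G_s$, $s\in\{0,1\}$, then
\begin{equation}\label{eq:pop}
(\Lap(\Q)\bx)_i=p_\es\sum_{j=1}^n(x_i-x_j)+(p_s-p_\es)\sum_{j\in\G_s}(x_i-x_j)
=np_\es x_i+n_s(p_s-p_\es)(x_i-\bar x_s).
\end{equation}
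Thus $\Lap(\Q)$ has eigenvalue $0$ on $\one$, eigenvalue $np_\es$ on $\bu^*$, and eigenvalue $np_\es+n_s(p_s-p_\es)\le d$ on the vectors of sum zero supported in $\G_s$. In particular,
\begin{equation}\label{eq:popspec}
\mu_2(\Lap(\Q))=np_\es,\qquad \mu_3(\Lap(\Q))\ge np_\es+\Delta,\qquad \|\Lap(\Q)\|\le d .
\end{equation}
The matrix $\E[\L]-\Lap(\Q)=\Lap(\bm P-\Q)$ is positive semidefinite, and it annihilates $\bu^*$ because $\bu^*$ is constant on each side. Hence $\bu^*$ is, up to sign, the unique Fiedler vector of $\E[\L]$, a fact due to \cite{balakrishnan}.

\section{Consistency of Recursive Spectral Clustering}\label{sec:theory}

\subsection{Main results}

\begin{thm}[$\ell_\infty$ and $\ell_2$ perturbation]\label{thm:main}
Assume \eqref{eq:model}. Fix $r>0$, put $\sigma=\sqrt{5(r+2)\,d\log n}$, and suppose that $\Delta\ge14\sigma$. With probability at least $1-n^{-r}$, the Fiedler vector $\bu$ of $\L$ is unique up to sign and satisfies
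\[
\|\bu\,\sign(\bu^\top\bu^*)-\bu^*\|_\infty\le\frac{15\sigma}{\Delta}\,\|\bu^*\|_\infty,
\qquad
\|\bu\,\sign(\bu^\top\bu^*)-\bu^*\|_2\le\frac{4\sigma}{\Delta}.
\]
\end{thm}

The following consequence contains the main theorem of \cite{LLL} (Theorem 3.1 there).

\begin{cor}[Strong consistency]\label{cor:main}
Consider a weakly assortative general BTSBM, let $\xi=\max_s n/n_s$, and fix $r>0$. Suppose that the density gap condition
\begin{equation}\label{eq:gap}
\min\{n_0(p_0-p_\es),\,n_1(p_1-p_\es)\}\ge C\sqrt{(n_0p_0+n_1p_1)\log n}
\end{equation}
holds with $C=15\,\xi\sqrt{5(r+2)}$. Then, with probability at least $1-n^{-r}$,
\[
\sqrt n\,\|\bu\,\sign(\bu^\top\bu^*)-\bu^*\|_\infty<\min\{\sqrt{n_0/n_1},\sqrt{n_1/n_0}\},
\]
and the signs of $\bu$ recover the partition $\{\G_0,\G_1\}$ exactly.
\end{cor}

\begin{rem}[Degree variation]
The theorem in \cite{LLL} has failure probability $(10K+4)n^{-r}$ for a tree with $K$ leaves. In addition to \eqref{eq:gap}, it assumes
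\begin{equation}\label{eq:dv}
(d_{\min}-np_\es)^4\ge C\,d_{\max}^3\log n,
\end{equation}
where $d_{\min}$ and $d_{\max}$ are the extreme expected degrees and $C$ depends on $r$ and $\xi$. Its authors conjectured that \eqref{eq:dv} is an artifact, and Corollary~\ref{cor:main} confirms this. For example, take four leaves of equal size with $p_\es=\log n/n$, $p_0=p_1=ap_\es$, $p_{10}=p_{11}=2ap_\es$ and $p_{00}=p_{01}=1/2$. For a large constant $a$ and large $n$, condition \eqref{eq:gap} holds and \eqref{eq:dv} fails.
\end{rem}

\begin{rem}[Weak consistency]
Theorem~\ref{thm:main} places no restriction on $n_0/n_1$, so its second bound implies the $\ell_2$ theorem of \cite{LLL} (Theorem 3.2 there).
\end{rem}

\begin{rem}[Lower levels]
As observed in \cite{LLL}, the subgraph induced by $\G_s$ is again a BTSBM. If each such subgraph with $s$ internal satisfies its own version of \eqref{eq:gap}, then all splits are correct with probability at least $1-\sum_{s\text{ internal}}n_s^{-r}$. Like \cite{LLL}, we do not study the rule for stopping the recursion.
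\end{rem}

\subsection{Proof ideas}\label{subsec:ideas}
The obstacle in multiscale networks is that $\|\L-\E[\L]\|$ reflects the densest part of the graph and can far exceed the eigengap $\Delta$. We therefore apply concentration only to a two-block subgraph. Take independent uniform variables $U_{ij}=U_{ji}$ on $[0,1]$, one for each pair $i<j$, and realize the graph and its subgraph by the indicators
\[
A_{ij}=I(U_{ij}<P_{ij}),\qquad B_{ij}=I(U_{ij}<Q_{ij}),\qquad A_{ii}=B_{ii}=0.
\]
By \eqref{eq:model},
\begin{equation}\label{eq:coupling}
A_{ij}\ge B_{ij},\quad\text{with equality when $i$ and $j$ lie on different sides.}
\end{equation}
Let $\W=\B-\Q$, and let $\bw_i=(W_{ij})_{j\ne i}\in\R^{n-1}$. Let $\L^{(i)}$ be the Laplacian of the graph $\A$ with vertex $i$ deleted, and let $\bv_i\in\R^{n-1}$ be a Fiedler vector of $\L^{(i)}$, chosen as a function of $\L^{(i)}$ alone. Then $\bv_i$ and $\bw_i$ depend on disjoint sets of the $U_{jk}$, so they are independent. Probability enters only through the next lemma.

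\begin{lem}\label{lem:event}
Under the hypotheses of Theorem~\ref{thm:main}, the event
\[
\Ev=\Big\{\|\Lap(\W)\|\le\sigma,\quad\text{and}\quad|\bw_i^\top\bv_i|\le\sigma\|\bv_i\|_\infty\ \text{ for all }i\Big\}
\]
has probability at least $1-n^{-r}$.
\end{lem}

The main step is deterministic. It says that $\bu$ is nearly constant on each side.

\begin{lem}\label{lem:flat}
Under the hypotheses of Theorem~\ref{thm:main} and on the event $\Ev$, every Fiedler vector $\bu$ of $\L$ satisfies
\[
|u_i-\bar u_s|\le\frac{7\sigma}{\Delta}\,\|\bu\|_\infty\qquad(i\in\G_s,\ s\in\{0,1\}).
\]
\end{lem}

To prove it, we take $i$ to maximize $\bu$ on its side. Replacing $\A$ by $\B$ can then only decrease $(\L\bu)_i$, and the remaining noise is $\sum_jW_{ij}(u_i-u_j)$. Maximality also forces $\bu_{-i}$ to be an approximate eigenvector of $\L^{(i)}$. It is therefore close to the span of $\one$ and $\bv_i$, on which $\Ev$ controls the noise.

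\subsection{Comparison with previous theoretical results}
The proof in \cite{LLL} computes the whole spectrum of $\E[\L]$ and finds a large eigengap by the pigeonhole principle. It then verifies the five assumptions of an $\ell_{2\to\infty}$ theorem of \cite{lei} for the corresponding eigenspace, and extracts the Fiedler vector by controlling a rotation of that space. None of these steps is needed here, and we invoke no entrywise perturbation theorem.

The closest other work concerns two sides of equal size with $p_0=p_1=p$ and $p_\es=q$. Deng, Ling and Strohmer \cite{DLS} reach the sharp threshold for exact recovery in the homogeneous model, which our constants do not. Bhaskara et al.\ \cite{bhaskara} adapt their method to internal probabilities in $[p,\bar p]$, assuming that $\bar p/(p-q)$ is bounded and that $n(p-q)\ge C(\sqrt{n\bar p\log n}+\log n)$. Both proofs approximate $\bu$ by $(\bm D-\mu_2(\L)\I)^{-1}\A\bu^*$, where $\bm D$ is the degree matrix, and bound the error at every vertex. Neither of these results covers multiscale networks. Bhaskara et al.\ ask whether the upper bound $\bar p$ can be removed. Theorem~\ref{thm:main} with $r=1$ shows that it can: the condition $n(p-q)\ge120\sqrt{np\log n}$ suffices for arbitrary internal probabilities in $[p,1]$. Other work on hierarchies since \cite{LLL} includes the analysis of a bottom-up algorithm \cite{dreveton} and of Laplacian spectral projectors in dense graphs \cite{moran}.

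Several of our ingredients are borrowed. Thinning to a two-block graph comes from \cite{LLL}, where it bounds the third smallest eigenvalue; the underlying monotonicity is used in \cite{balakrishnan}. Both \cite{LLL} and \cite{bhaskara} exploit the fact that internal edges annihilate $\bu^*$. Decoupling an eigenvector from one row is the leave-one-out method \cite{zhong,abbe}, applied to Laplacians in \cite{lei,DLS,bhaskara}. The eigenvalue bound for a deleted vertex goes back to Fiedler \cite{fiedler} in the case of $\mu_2$, and the discrete maximum principle is classical. What we add is to leave out only an extremal vertex, where inequalities \eqref{eq:max} and \eqref{eq:energy} below hold regardless of the degree.

\section{Proofs of main results}\label{sec:proofs}

The hypothesis $\Delta\ge14\sigma$ and the definitions give
\[
0<14\sigma\le\Delta\le d\le\min\{n,\sigma^2\}.
\]
In particular $\sigma\ge1$ and $n\ge4$. We use these bounds without comment.

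\subsection{Supporting lemmata}
Besides the min-max principle and Cauchy interlacing, we need two standard facts. The first is applied to both matrices and scalars ($m=1$).

\begin{lem}[Bernstein's inequality; Theorem 1.4 of \cite{tropp}, applied to both signs]\label{lem:bernstein}
Let $\bm X_k$ be finitely many independent, centered, symmetric $m\times m$ random matrices with $\|\bm X_k\|\le R$ and $\|\sum_k\E[\bm X_k^2]\|\le V$. Then, for $t>0$,
\[
\P\Big(\Big\|\sum_k\bm X_k\Big\|\ge t\Big)\le2m\exp\Big(-\frac{t^2}{2V+2Rt/3}\Big).
\]
\end{lem}

\begin{lem}[Residual bound]\label{lem:residual}
Let $\M$ be a graph Laplacian with a Fiedler vector $\bv$, and let $\lambda<\mu_3(\M)$. Every vector $\bz$, with average entry $\bar z$, can be written as
\[
\bz=\bar z\one+(\bv^\top\bz)\bv+\bh,\qquad \|\bh\|_2\le\frac{\|(\M-\lambda\I)\bz\|_2}{\mu_3(\M)-\lambda}.
\]
\end{lem}

\begin{proof}
Expand $\bz$ in an orthogonal eigenbasis of $\M$ that begins with $\one$ and $\bv$. The matrix $\M-\lambda\I$ multiplies each remaining component by at least $\mu_3(\M)-\lambda$.
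\end{proof}

\subsection{Proof of Lemma~\ref{lem:event}}
The matrix $\Lap(\W)$ is the sum of the independent centered matrices $W_{ij}(\be_i-\be_j)(\be_i-\be_j)^\top$, $i<j$. Each has norm at most $2$. Since $\E[W_{ij}^2]\le Q_{ij}$, the sum of their expected squares is $\preceq2\Lap(\Q)$. By \eqref{eq:popspec}, Lemma~\ref{lem:bernstein} applies with $R=2$ and $V=2d$, and gives
\[
\P(\|\Lap(\W)\|>\sigma)\le2n\,e^{-\sigma^2/(5d)}=2n^{-r-1}.
\]
Conditionally on $\bv_i$, the scalar $\bw_i^\top\bv_i/\|\bv_i\|_\infty$ is a sum of independent centered terms bounded by $1$, with total variance at most $\sum_jQ_{ij}=\Lap(\Q)_{ii}\le d$. Its absolute value thus exceeds $\sigma$ with probability at most $2e^{-\sigma^2/(5d)}=2n^{-r-2}$. A union bound gives $\P(\Ev^c)\le4n^{-r-1}\le n^{-r}$. \qed

\subsection{Proof of Lemma~\ref{lem:flat}}

\paragraph{Eigenvalues.}
Let $\lambda=\mu_2(\L)$. By \eqref{eq:coupling}, on the event $\Ev$,
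\begin{equation}\label{eq:sandwich}
\L\succeq\Lap(\B)\succeq\Lap(\Q)-\sigma\I,\qquad
\L\bu^*=\Lap(\B)\bu^*=np_\es\bu^*+\Lap(\W)\bu^* .
\end{equation}
The first relation gives $\mu_k(\L)\ge\mu_k(\Lap(\Q))-\sigma$ for every $k$. The second gives $\lambda\le\bu^{*\top}\L\bu^*\le np_\es+\sigma$, since $\bu^*\perp\one$. With \eqref{eq:popspec}, we obtain
\begin{equation}\label{eq:eig}
|\lambda-np_\es|\le\sigma,\qquad \mu_3(\L)-\lambda\ge\Delta-2\sigma .
\end{equation}
Also, row $i$ of $\Lap(\W)$ has diagonal entry $\bw_i^\top\one$ and off-diagonal part $-\bw_i$. Hence, for every $i$,
\begin{equation}\label{eq:row}
|\bw_i^\top\one|\le\sigma,\qquad\|\bw_i\|_2\le\sigma,\qquad\sum_jB_{ij}=\sum_jQ_{ij}+\bw_i^\top\one\le d+\sigma .
\end{equation}

\paragraph{The extremal vertex.}
Let $\bx=\pm\bu/\|\bu\|_\infty$, with either sign. Fix $s\in\{0,1\}$ and let $i$ maximize $\bx$ over $\G_s$. As the sign is arbitrary, it suffices to show that $x_i-\bar x_s\le7\sigma/\Delta$.

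Define $\by\in\R^{n-1}$ by $y_j=x_i-x_j$ for $j\ne i$; the sums below run over these $j$. Then $|y_j|\le2$, and $y_j\ge0$ for $j\in\G_s$. By \eqref{eq:coupling}, $y_j\ge0$ whenever $A_{ij}\ne B_{ij}$. The eigenvector equation at $i$ and \eqref{eq:pop} therefore give
\[
\lambda x_i=\sum_jA_{ij}y_j\ \ge\ \sum_jB_{ij}y_j=np_\es x_i+n_s(p_s-p_\es)(x_i-\bar x_s)+\bw_i^\top\by .
\]
Since $x_i\ge\bar x_s$ and $|x_i|\le1$, it follows from \eqref{eq:eig} that
\begin{equation}\label{eq:max}
\Delta\,(x_i-\bar x_s)\le\sigma+|\bw_i^\top\by| .
\end{equation}
Moreover, $A_{ij}(y_j^2-2y_j)\le8B_{ij}$ for each $j$. Indeed, if $B_{ij}=1$ this follows from $|y_j|\le2$, and if $B_{ij}=0$ then either $A_{ij}=0$ or $0\le y_j\le2$. Summing over $j$ and using $0\le\lambda\le d+\sigma$ and \eqref{eq:row}, we get
\begin{equation}\label{eq:energy}
\sum_jA_{ij}y_j^2\le2\lambda x_i+8\sum_jB_{ij}\le10(d+\sigma)\le20\sigma^2 .
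\end{equation}

\paragraph{Deleting the vertex.}
The eigenvector equation at $j\ne i$ reads $(\L^{(i)}\bx_{-i})_j-A_{ij}y_j=\lambda x_j$. Since $A_{ij}^2=A_{ij}$, inequality \eqref{eq:energy} says exactly that
\[
\|(\L^{(i)}-\lambda\I)\bx_{-i}\|_2\le\sqrt{20}\,\sigma .
\]
Removing row and column $i$ from $\L$ leaves $\L^{(i)}+\mathrm{diag}\big((A_{ij})_{j\ne i}\big)\preceq\L^{(i)}+\I$. Cauchy interlacing thus gives $\mu_3(\L^{(i)})\ge\mu_3(\L)-1$, and by \eqref{eq:eig},
\[
\mu_3(\L^{(i)})-\lambda\ge\Delta-2\sigma-1\ge11\sigma .
\]
Lemma~\ref{lem:residual} now yields $\bx_{-i}=a\one+b\bv_i+\bh$ with $|a|\le1$ and $\|\bh\|_2\le1$. By the triangle inequality, $\|b\bv_i\|_\infty\le3$. Since $\by=(x_i-a)\one-b\bv_i-\bh$, the definition of $\Ev$ and \eqref{eq:row} give
\[
|\bw_i^\top\by|\le2|\bw_i^\top\one|+\sigma\|b\bv_i\|_\infty+\|\bw_i\|_2\|\bh\|_2\le6\sigma .
\]
(The randomness of $i$ and $b$ is harmless: $\Ev$ covers every $i$, and its bound is homogeneous in $\bv_i$.) Substituting in \eqref{eq:max} proves the lemma. \qed

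\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:event}, we may work on $\Ev$. Then $\mu_3(\L)>\mu_2(\L)$ by \eqref{eq:eig}, so $\bu$ is unique up to sign. Choose the sign so that $\alpha=\bu^\top\bu^*\ge0$, and put $\varepsilon=\sigma/\Delta\le1/14$.

By \eqref{eq:sandwich} and \eqref{eq:eig}, $\|(\L-\lambda\I)\bu^*\|_2\le2\sigma$. Lemma~\ref{lem:residual}, applied to $\L$ and $\bu^*$, gives
\[
1-\alpha\le1-\alpha^2=\|\bu^*-\alpha\bu\|_2^2\le\Big(\frac{2\sigma}{\Delta-2\sigma}\Big)^2\le6\varepsilon^2\le\varepsilon .
\]
Hence $\alpha>0$ and $\|\bu-\bu^*\|_2^2=2(1-\alpha)\le12\varepsilon^2$, which gives the $\ell_2$ bound.

Averaging over each side is the orthogonal projection onto the span of $\one$ and $\bu^*$, so it maps $\bu$ to $\alpha\bu^*$. Lemma~\ref{lem:flat} therefore reads $\|\bu-\alpha\bu^*\|_\infty\le7\varepsilon\|\bu\|_\infty$. As $7\varepsilon\le1/2$, this implies $\|\bu\|_\infty\le2\|\bu^*\|_\infty$, and so
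\[
\|\bu-\bu^*\|_\infty\le7\varepsilon\|\bu\|_\infty+(1-\alpha)\|\bu^*\|_\infty\le15\varepsilon\|\bu^*\|_\infty .
\]
This is the $\ell_\infty$ bound. \qed

\subsection{Proof of Corollary~\ref{cor:main}}
Let $\rho=\max\{n_0/n_1,n_1/n_0\}$. Then $\xi\ge1+\rho$, and the entries of $\sqrt n\,\bu^*$ have absolute values $\rho^{1/2}$ and $\rho^{-1/2}$. Condition \eqref{eq:gap} says that $\Delta\ge15\xi\sigma$, so Theorem~\ref{thm:main} applies and gives
\[
\sqrt n\,\|\bu\,\sign(\bu^\top\bu^*)-\bu^*\|_\infty\le\rho^{1/2}/\xi<\rho^{-1/2}=\sqrt n\,\min_i|u_i^*| .
\]
This is the stated bound, and it forces the two vectors to have the same signs. \qed

\section{Conclusion and Discussion}
The density gap at a split is enough for the Fiedler vector to recover that split exactly, whatever the hierarchy below it looks like. The reason is that only the extremal vertices need to be examined, and at those vertices additional internal edges have a favorable sign.

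Some restrictions remain. We keep the density gap condition of \cite{LLL}, in which the denser side sets the noise level for both, and our constants are far from sharp. The probability of an edge between the sides must be constant. Finally, we allow internal probabilities to be raised before the graph is drawn, but we do not allow an adversary to add edges after seeing it, as the dense model of \cite{bhaskara} does. Such edges could make $\bv_i$ depend on $\bw_i$, and the proof of Lemma~\ref{lem:event} would no longer apply.

\begin{thebibliography}{99}

\bibitem{abbe} Abbe, E., Fan, J., Wang, K., and Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. \emph{The Annals of Statistics}, 48(3):1452--1474.

\bibitem{balakrishnan} Balakrishnan, S., Xu, M., Krishnamurthy, A., and Singh, A. (2011). Noise thresholds for spectral clustering. In \emph{Advances in Neural Information Processing Systems}, pages 954--962.

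\bibitem{bhaskara} Bhaskara, A., Jha, A.~V., Kapralov, M., Manoj, N.~S., Mazzali, D., and Wrzos-Kaminska, W. (2024). On the robustness of spectral algorithms for semirandom stochastic block models. arXiv:2412.14315.

\bibitem{clauset} Clauset, A., Moore, C., and Newman, M.~E.~J. (2008). Hierarchical structure and the prediction of missing links in networks. \emph{Nature}, 453:98--101.

\bibitem{DLS} Deng, S., Ling, S., and Strohmer, T. (2020). Strong consistency, graph Laplacians, and the stochastic block model. arXiv:2004.09780.

\bibitem{dreveton} Dreveton, M., Kuroda, D., Grossglauser, M., and Thiran, P. (2023). When does bottom-up beat top-down in hierarchical community detection? arXiv:2306.00833.

\bibitem{fiedler} Fiedler, M. (1973). Algebraic connectivity of graphs. \emph{Czechoslovak Mathematical Journal}, 23(2):298--305.

\bibitem{lei} Lei, L. (2019). Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices. arXiv:1909.04798.

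\bibitem{LLL} Lei, L., Li, X., and Lou, X. (2020). Consistency of spectral clustering on hierarchical stochastic block models. arXiv:2004.14531.

\bibitem{li} Li, T., Lei, L., Bhattacharyya, S., Van den Berge, K., Sarkar, P., Bickel, P.~J., and Levina, E. (2018). Hierarchical community detection by recursive partitioning. arXiv:1810.01509.

\bibitem{moran} Mor\'an Ledezma, \'A.~A. (2026). Ultrametric graphons and hierarchical community networks: spectral theory and applications. arXiv:2605.13423.

\bibitem{tropp} Tropp, J.~A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12(4):389--434.

\bibitem{zhong} Zhong, Y. and Boumal, N. (2018). Near-optimal bounds for phase synchronization. \emph{SIAM Journal on Optimization}, 28(2):989--1016.

\end{thebibliography}

\end{document}
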